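\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6.5in, 8.6in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{\textbf{Main Problem}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cl}[1]{\lfloor #1 \rfloor}

\title{A short proof of the globalization theorem for partial group (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

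\begin{abstract}
We give a short proof of Jerez's theorem that
$H^{par}_\bullet(G,M)\cong H_\bullet(G,\Lambda(M))$ for every group $G$ and
every partial representation $M$ over a commutative ring, where $\Lambda(M)$ is
the universal globalization of $M$. The proof works directly with the defining
relations and rests on one identity for a family of projections of
$\Lambda(M)$. The same identity gives the cohomological theorem for countable
groups by a telescoping sum. As a by-product, we show that the cohomological
isomorphism fails for a free group of rank $\aleph_2$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A partial representation of a group $G$ is a family of operators that multiply
like the elements of $G$ only up to idempotent factors \cite{exe,E6}. Such
families are the modules over the partial group algebra $K_{par}G$. This algebra
gives rise to the partial group cohomology of Alvares, Alves and Redondo
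\cite{AAR} and to the partial group homology of Alves, Dokuchaev and Kochloukova
\cite{ADK}.

Jerez \cite{J} related both theories to the classical ones. He attached to a
partial representation $M$ a $G$-module $\Lambda(M)$, its universal
globalization, and proved that
\[
    H^{par}_\bullet(G,M)\cong H_\bullet(G,\Lambda(M)).
\]
For cohomology he obtained a spectral sequence, which collapses when $G$ is
countable. His is the only proof that we know of. It develops a tensor product of
partial actions and shows that this product is right exact and associative. It
then proves by induction on the length of a sum that $\Lambda$ preserves
injections, computes $\Lambda(K_{par}G)$ from Exel's normal form, and builds a
flat resolution out of this bimodule. In the countable case, a direct summand of
$\Lambda(K_{par}G)$ is shown to be projective by a double recursion, which is
verified by three inductions. This suggests the following question.

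\begin{problem}
    Can these comparison theorems be read off from the relations that define
    $K_{par}G$ and $\Lambda(M)$?
\end{problem}

We show that they can. The module $\Lambda(M)$ carries natural projections $P_g$,
$g\in G$, with two properties: each $P_g$ factors through $M$, and each element
of $\Lambda(M)$ is killed by a finite product of operators $1-P_g$. If $\Lambda$
is applied to an exact complex, the first property says that these products act
as the identity on homology, and the second then forces the homology to vanish.
Thus $\Lambda$ is exact. Moreover, the defining relations are homogeneous, so
$\Lambda$ takes free modules to induced ones. The homological theorem follows by
applying $\Lambda$ to a free resolution of $M$. When $G$ is countable, the same
products telescope and exhibit $\Lambda(K_{par}G)$ as a summand of a free module.
The partial tensor product, the normal form and the inductions above are not
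needed.

The two comparison theorems, the functor $\Lambda$, the fact that it is exact,
and the map called $\tau_1$ below are due to Jerez \cite{J}. In hindsight, his
inductive step for exactness applies one operator $1-P_g$. Global representations
equipped with a projection whose conjugates commute come from the dilation theory
of Abadie \cite{Ab} and of Alves, Batista and Vercruysse \cite{ABV}; see
\cite{BHV} for a further description of the dilation that covers finite groups.
Products of complementary idempotents are also the usual source of local units in
globalizations of partial actions on algebras (cf.\ \cite{DE}). Our contribution
is to use these products as natural operators on complexes, and to combine them
with the grading.

The first section fixes the definitions. The second constructs the projections
and derives the exactness and projectivity statements. The third contains the
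comparison theorems, and the homological one needs only Lemma~\ref{l:key},
Proposition~\ref{p:exact} and Lemma~\ref{l:low}. In a last subsection, on which
nothing else depends, we use the projections to disprove
\cite[Conjecture D]{ADK}.

\section{Preliminaries}

We fix a group $G$ and a commutative unital ring $K$, and write $\otimes$ for
$\otimes_K$. Modules are left modules unless stated otherwise. We use \cite{E6}
for partial representations and \cite{W} for homological algebra.

\subsection{Partial representations}

\begin{definition}
    The \textbf{partial group algebra} $A:=K_{par}G$ is the unital $K$-algebra
    with generators $[g]$, $g\in G$, and relations
    \begin{equation}\label{eq:A}
        [1]=1,\qquad [g][h][h^{-1}]=[gh][h^{-1}],\qquad
        [g^{-1}][g][h]=[g^{-1}][gh].
    \end{equation}
    A \textbf{partial representation} of $G$ is an $A$-module.
\end{definition}

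Put $e_g:=[g][g^{-1}]$, so that $e_1=1$. The relations give
$[g][g^{-1}][g]=[g]$, so each $e_g$ is idempotent. Substituting this expression
for either factor of $[g][h]$, we get
\begin{equation}\label{eq:rule}
    [g][h]=[gh]e_{h^{-1}}=e_g[gh].
\end{equation}
Hence $[g]e_h=[gh][h^{-1}]=e_{gh}[g]$, and
$e_ge_h=[g]e_{g^{-1}h}[g^{-1}]=e_he_g$. The commutative subalgebra $\B$ generated
by the $e_g$ is a right $A$-module under $b\triangleleft[g]:=[g^{-1}]b[g]$, and
$b\triangleleft c=bc$ for $b,c\in\B$.

\subsection{Partial and classical (co)homology}

\begin{definition}[\cite{AAR,ADK}]
    For a left $A$-module $M$ and a right $A$-module $N$, the \textbf{partial
    group homology} and the \textbf{partial group cohomology} are
    \[
        H^{par}_\bullet(G,M):=\Tor^A_\bullet(\B,M),\qquad
        H_{par}^\bullet(G,N):=\Ext_A^\bullet(\B,N).
    \]
\end{definition}

Let $C_\bullet\to K$ be a free resolution of the trivial right $KG$-module. For a
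$KG$-module $W$ we have $H_\bullet(G,W)=H_\bullet(C_\bullet\otimes_{KG}W)$, and we
write $W_G:=K\otimes_{KG}W$. Call $W$ \textbf{acyclic} if $H_n(G,W)=0$ for all
$n>0$. We use two textbook facts.
\begin{enumerate}[(H1)]
    \item For any $K$-module $V$, the induced module $KG\otimes V$ is acyclic.
    Indeed, its homology is that of $C_\bullet\otimes V$, and $C_\bullet\to K$
    splits over $K$.
    \item If $W_\bullet\to W$ is a resolution by acyclic modules, then
    $H_n(G,W)\cong H_n((W_\bullet)_G)$, naturally with respect to morphisms of
    resolutions \cite[\S 2.4]{W}.
\end{enumerate}

\section{The globalization functor}

\begin{definition}[\cite{J}]
    The \textbf{universal globalization} $\Lambda(M)$ of an $A$-module $M$ is the
    quotient of the $KG$-module $KG\otimes M$ by the relations
    \begin{equation}\label{eq:L}
        \cl{g,[h]m}=\cl{gh,e_{h^{-1}}m}\qquad(g,h\in G,\ m\in M),
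    \end{equation}
    where $\cl{g,m}$ denotes the class of $g\otimes m$.
\end{definition}

This is the module written $KG\otimes_{G_{par}}M$ in \cite{J}. The relations
there are $gh\otimes x=g\otimes[h]x$ for $x\in e_{h^{-1}}M$, and they become
\eqref{eq:L} on putting $x=e_{h^{-1}}m$. Clearly $\Lambda$ is an additive functor
that commutes with direct sums. In particular, $\Lambda(A)$ is a
$KG$-$A$-bimodule, with $\cl{g,a}a'=\cl{g,aa'}$.

For $g\in G$ define $K$-linear maps
\[
    \iota_g:M\to\Lambda(M),\quad m\mapsto\cl{g,m},\qquad\qquad
    \tau_g:\Lambda(M)\to M,\quad\cl{h,m}\mapsto[g^{-1}h]m.
\]
The map $\tau_g$ respects \eqref{eq:L}, since
$[g^{-1}k][h]=[g^{-1}kh]e_{h^{-1}}$ by \eqref{eq:rule}. Both maps are natural in
$M$, and hence so is $P_g:=\iota_g\tau_g$. By \eqref{eq:L} we have
$\cl{g,[g^{-1}h]m}=\cl{h,e_{h^{-1}g}m}$, that is,
\begin{equation}\label{eq:P}
    P_g\cl{h,m}=\cl{h,e_{h^{-1}g}m}.
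\end{equation}

\begin{lemma}\label{l:key}
    If $x=\sum_{i=1}^n\cl{g_i,m_i}$, then $(1-P_{g_n})\cdots(1-P_{g_1})x=0$.
\end{lemma}
\begin{proof}
    By \eqref{eq:P}, the operator sends $\cl{g_i,m_i}$ to
    $\cl{g_i,\prod_{j}(1-e_{g_i^{-1}g_j})m_i}$. The factor with $j=i$ is
    $1-e_1=0$.
\end{proof}

\begin{proposition}\label{p:exact}
    The functor $\Lambda$ takes exact complexes to exact complexes.
\end{proposition}
\begin{proof}
    Let $X_\bullet$ be an exact complex of $A$-modules. The chain map $P_g$
    factors as $\Lambda(X_\bullet)\to X_\bullet\to\Lambda(X_\bullet)$, so it is
    zero on homology. Therefore every finite product of maps $1-P_g$ is the
    identity on homology. By Lemma~\ref{l:key}, each cycle is killed by such a
    product, so its class is zero.
\end{proof}

The next statement is used only for cohomology.

\begin{proposition}\label{p:proj}
    If $G$ is finite or countable, then $\Lambda(A)$ is a projective right
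    $A$-module.
\end{proposition}
\begin{proof}
    List the elements of $G$ as $g_1,g_2,\dots$, and put $Q_0:=1$ and
    $Q_n:=(1-P_{g_n})\cdots(1-P_{g_1})$. Let $x\in\Lambda(A)$. By
    Lemma~\ref{l:key}, $Q_nx=0$ from some index on. Hence
    \[
        x=\sum_{n\ge1}(Q_{n-1}-Q_n)x=\sum_{n\geq1}\cl{g_n,\tau_{g_n}Q_{n-1}x},
    \]
    where only finitely many of the elements $\tau_{g_n}Q_{n-1}x$ are nonzero. The
    maps $\tau_{g_n}Q_{n-1}$ are right $A$-linear, so together they form a section
    of the map $\bigoplus_nA\to\Lambda(A)$, $(a_n)\mapsto\sum_n\cl{g_n,a_n}$.
\end{proof}

\section{Comparison with classical (co)homology}

\subsection{Partial group homology}

\begin{lemma}\label{l:low}
    Let $M$ be an $A$-module.
    \begin{enumerate}[(i)]
        \item There is a natural isomorphism $\Lambda(M)_G\cong\B\otimes_AM$.
        \item If $M$ is free, then $\Lambda(M)$ is acyclic.
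    \end{enumerate}
\end{lemma}
\begin{proof}
    (i) By \eqref{eq:L}, $\Lambda(M)_G$ is the quotient of $M$ by the relations
    $\overline{[h]m}=\overline{e_{h^{-1}}m}$. The map
    $\overline m\mapsto1\otimes m$ is well defined because
    $1\triangleleft[h]=e_{h^{-1}}=1\triangleleft e_{h^{-1}}$. The map
    $b\otimes m\mapsto\overline{bm}$ is well defined because
    \[
        \overline{[h^{-1}]b[h]m}=\overline{e_hb[h]m}=\overline{b[h]m}.
    \]
    These maps are inverse to each other, as $1\otimes bm=b\otimes m$.

    (ii) We may take $M=A$. The relations \eqref{eq:A} are homogeneous for
    $\deg[g]=g$, so $A=\bigoplus_gA_g$ is $G$-graded, with $e_h\in A_1$. Give
    $g\otimes A_h$ degree $gh$. Then the relations \eqref{eq:L}, in which it is
    enough to take $m$ homogeneous, are homogeneous too. Thus
    $\Lambda(A)=\bigoplus_gL_g$, with $gL_h=L_{gh}$. This means that
    $\Lambda(A)\cong KG\otimes L_1$, which is acyclic by (H1).
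\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{J}}]\label{t:hom}
    For every partial representation $M$ of $G$ there is an isomorphism, natural
    in $M$,
    \[
        H^{par}_\bullet(G,M)\cong H_\bullet(G,\Lambda(M)).
    \]
\end{theorem}
\begin{proof}
    Let $F_\bullet\to M$ be a free resolution. By Proposition~\ref{p:exact} and
    Lemma~\ref{l:low}(ii), $\Lambda(F_\bullet)\to\Lambda(M)$ is a resolution by
    acyclic modules. So (H2) and Lemma~\ref{l:low}(i) give
    \[
        H_n(G,\Lambda(M))\cong H_n\big(\Lambda(F_\bullet)_G\big)
        \cong H_n(\B\otimes_AF_\bullet)=H_n^{par}(G,M).
    \]
    Naturality follows by lifting a morphism of modules to their resolutions.
\end{proof}

\subsection{Partial group cohomology}

For a right $A$-module $N$, the left action of $G$ on $\Lambda(A)$ makes each
$\Ext^q_A(\Lambda(A),N)$ a right $KG$-module.

\begin{theorem}[{\cite[Theorem 3.22]{J}}]\label{t:coh}
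    For every right $A$-module $N$ there is a natural first quadrant spectral
    sequence
    \[
        E_2^{p,q}=H^p\big(G,\Ext^q_A(\Lambda(A),N)\big)\Rightarrow
        H^{p+q}_{par}(G,N).
    \]
    Suppose that $G$ is finite or countable, or that $K$ is self-injective and
    $N=\Hom_K(M,K)$ for an $A$-module $M$. Then $E_2^{p,q}=0$ for $q>0$, and
    \begin{equation}\label{eq:coh}
        H^\bullet_{par}(G,N)\cong H^\bullet\big(G,\Hom_A(\Lambda(A),N)\big).
    \end{equation}
\end{theorem}
\begin{proof}
    Write $L:=\Lambda(A)$. By Lemma~\ref{l:low} with $M=A$, the complex
    $C_\bullet\otimes_{KG}L$ is a resolution of $\B$. The augmentation is right
    $A$-linear by naturality. Take an injective resolution $N\to I^\bullet$ and
    form the double complex
    \[
        \Hom_A(C_p\otimes_{KG}L,I^q)\cong\Hom_{KG}\big(C_p,\Hom_A(L,I^q)\big).
    \]
    Since $I^q$ is injective, the cohomology in the $p$-direction is
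    $\Hom_A(\B,I^q)$, concentrated in $p=0$. So the total cohomology is
    $H^\bullet_{par}(G,N)$. Since $C_p$ is free, the cohomology in the
    $q$-direction is $\Hom_{KG}(C_p,\Ext^q_A(L,N))$. This gives the spectral
    sequence.

    It remains to see that $\Ext^q_A(L,N)=0$ for $q>0$ in the stated cases. For
    finite or countable $G$ this is Proposition~\ref{p:proj}. In the other case,
    let $F_\bullet\to M$ be a free resolution. As $\Hom_K(-,K)$ is exact, we may
    take $I^\bullet=\Hom_K(F_\bullet,K)$, and then
    \[
        \Hom_A(L,I^\bullet)\cong\Hom_K(L\otimes_AF_\bullet,K)
        \cong\Hom_K(\Lambda(F_\bullet),K).
    \]
    The second isomorphism comes from the natural map
    $\cl{g,a}\otimes m\mapsto\cl{g,am}$, which is bijective for the module $A$ and
    hence for all free modules. The last complex is exact in positive degrees by
    Proposition~\ref{p:exact}.
\end{proof}

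\subsection{Uncountable groups}

The \textbf{partial cohomological dimension} $cd^{par}_K(G)$ is the projective
dimension of $\B$ over $A$. Conjecture D of \cite{ADK} asserts that it equals
$cd_K(G)$, and Jerez deduced this for countable groups from \eqref{eq:coh}. He
also showed that $\Lambda(A)$ is not projective when $G$ is uncountable
\cite[Proposition 3.17]{J}, which leaves open whether \eqref{eq:coh} itself can
fail. To see that it can, we use two further results, which play no part in the
proofs above.
\begin{enumerate}[(a)]
    \item (Exel \cite[Proposition 2.5]{exe}.) The products $\prod_{h\in S}e_h$,
    where $S$ runs over the finite subsets of $G\setminus\{1\}$, form a $K$-basis
    of $\B$.
    \item (N.~Chen; see \cite[commentary on 1.7, and Corollary 6.10]{DKLT}.) Let
    $E$ be an abelian torsion group of cardinality $\aleph_n$, with $n$ finite. If
    $K\neq0$ and the order of each element of $E$ is invertible in $K$, then
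    $cd_K(E)=n+1$.
\end{enumerate}

\begin{proposition}\label{p:cd}
    Suppose that $K\ne0$, that $2$ is invertible in $K$, and that $|G|=\aleph_n$
    with $n$ finite. Then $cd^{par}_K(G)\ge n$.
\end{proposition}
\begin{proof}
    Let $D:=K[x_g:g\in G]/(x_g^2-x_g : g\in G)$, and let $J$ be the ideal
    generated by the $x_g$. The involutions $1-2x_g$ identify $D$ with the group
    algebra of $\bigoplus_G\mathbb Z/2$, and $J$ with its augmentation ideal. By
    (b), the projective dimension of $J$ over $D$ is at least $n$.

    By \eqref{eq:P}, the $P_g$ are commuting idempotents. Letting $x_g$ act as
    $P_g$ therefore makes $\Lambda$ an exact functor from $A$-modules to
    $D$-modules. Regard $\B$ as a left $A$-module by
    $[h]\triangleright b:=[h]b[h^{-1}]$. This does not change its projective
    dimension, because the anti-automorphism $[h]\mapsto[h^{-1}]$ of $A$ exchanges
    the two structures. It is now enough to show that $\Lambda(A)$ is projective
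    over $D$ and that $\Lambda(\B)\cong J$, since $\Lambda$ then turns projective
    resolutions of $\B$ into projective resolutions of $J$.

    By (a), there are algebra isomorphisms $\sigma_g:\B\to x_gD$ with
    $\sigma_g(e_h)=x_gx_{gh}$. Checking on products of the idempotents, we find
    \begin{equation}\label{eq:sigma}
        \sigma_g(e_{g^{-1}k}b)=x_k\sigma_g(b),\qquad
        \sigma_g([h]\triangleright b)=x_g\sigma_{gh}(b)=\sigma_{gh}(e_{h^{-1}}b).
    \end{equation}
    By \eqref{eq:rule} we have $A_h=[h]\B$, so \eqref{eq:L} shows that the
    component $L_g$ of $\Lambda(A)$ is $\iota_g(\B)$. Also $\iota_g$ is injective,
    as $\tau_g\iota_g=1$. By \eqref{eq:P} and \eqref{eq:sigma}, $L_g$ is a
    $D$-submodule isomorphic to $x_gD$. Hence $\Lambda(A)=\bigoplus_gL_g$ is
    projective over $D$.

    Finally, \eqref{eq:sigma} shows that $\cl{g,b}\mapsto\sigma_g(b)$ defines a
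    $D$-linear surjection $\sigma:\Lambda(\B)\to J$. If $\sigma(y)=0$, then
    $\sigma_g(\tau_gy)=\sigma(P_gy)=x_g\sigma(y)=0$ for every $g$. Thus $P_gy=0$
    for every $g$, and $y=0$ by Lemma~\ref{l:key}.
\end{proof}

\begin{corollary}
    Let $K=\mathbb Q$ and let $G$ be a free group of rank $\aleph_2$. Then
    $cd_K(G)=1<cd^{par}_K(G)$, and \eqref{eq:coh} fails in degree $2$ for some
    right $A$-module $N$.
\end{corollary}
\begin{proof}
    By Proposition~\ref{p:cd}, $H^2_{par}(G,N)\neq0$ for some $N$, whereas
    $H^2(G,-)=0$ because $G$ is free.
\end{proof}

\end{document}
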